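\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\cal E}}
\newcommand{\G}{{\cal G}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diag}{\mathop{\rm diag}}

\begin{document}

\begin{center}
{\Large\bf Generating Solutions to the Einstein - Maxwell Equations\\ in Finitely Many Steps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stationary axisymmetric solutions to the Einstein-Maxwell (E-M) equations are acted upon by the Kinnersley transformations of any of their Killing vectors. For two solutions with a regular axis, a necessary and sufficient condition is derived for them to be connected by finitely many such transformations, together with the least number of steps. This determines all axis-regular solutions generated from the $\gamma_A$-metric. For asymptotically flat solutions with rational axis data, one real polynomial is a complete invariant, and every such solution is generated from a static superposition of $\gamma_A$-metrics. In particular, the Tomimatsu-Sato solutions are generated from the $\gamma$-metric, and the multi-Kerr-Newman solutions from the Israel-Khan metrics. The corresponding statement for vacuum transformations is false.
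\end{abstract}

\section{Introduction}

An electrovacuum spacetime with a non-null Killing vector can be transformed into others by the group $SU(2,1)$, through the five transformations listed by Kinnersley~\cite{Kin}. When there are two commuting Killing vectors, each of their combinations carries its own copy of the group. Geroch~\cite{Ger} noticed, in vacuum, that these copies generate an infinite-dimensional group, and conjectured that it is transitive. Kinnersley and Chitre~\cite{KC} constructed its Lie algebra for the E-M system. Hauser and Ernst~\cite{HE} realized the group by a Hilbert problem and proved the conjecture near a regular axis; Alekseev~\cite{Ale} reviews how this and related methods act on the axis values of the Ernst potentials. The group in these works contains arbitrary analytic functions. Its transitivity does not tell us which solutions can be reached by a \emph{finite} number of Kinnersley transformations.

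Finite compositions have been studied case by case. Contopoulos et al.~\cite{Con} applied one Kinnersley V transformation to the $\gamma_A$-metric, with a timelike or a spacelike Killing vector. They recovered solutions of Richterek et al.~\cite{Ric}, and remarked that the failure of the two operations to commute is poorly understood. Barrientos et al.~\cite{Bar} listed the results of short compositions on flat space, and recently used them to pass from electrovacuum to vacuum solutions. The work closest to ours is that of Cl\'ement~\cite{Cle}, who obtained Kerr from Schwarzschild by placing a change to a rotating frame between two $SU(2,1)$ transformations. Applied to the $\gamma$-metric (Zipoy-Voorhees), his operation does not give the Tomimatsu-Sato solutions, and he asked how general it is~\cite{Cle2}. Chakraborty, Heidmann and Patashuri~\cite{CHP} have extended it to five dimensions and applied it to chains of black holes. For five-dimensional vacuum, Giusto and Saxena~\cite{GS} formulated a conjecture on generating stationary solutions from static ones by repeated transformations.

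In this article we treat compositions of arbitrary length. Theorem 1 decides when two solutions with a regular axis are connected, and in how many steps. Theorem 2 classifies the asymptotically flat solutions with rational axis data, a class containing the Kerr-Newman, Tomimatsu-Sato and Majumdar-Papapetrou solutions and their multi-soliton generalizations. All of them are generated from superposed $\gamma_A$-metrics.

Section 2 sets up the field equations and their linear system. Theorem 1 is proved in Section 3. Section 4 applies it, first to a single $\gamma_A$-metric and then to superpositions, which gives Theorem 2. Section 5 discusses the results, and three Appendices contain the supporting derivations.

\section{The E-M equations in spacetimes admitting two symmetries}

We consider real-analytic electrovacuum fields with Killing vectors $K_A=\partial/\partial x^A$ $(A=1,2)$, in Weyl coordinates,
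\be
ds^2=g_{AB}dx^Adx^B+\frac hf(d\rho^2+dz^2),\qquad g_{AB}dx^Adx^B=-f(dx^1+a\,dx^2)^2+\frac{\rho^2}{f}(dx^2)^2 .
\ee
Here $h/f>0$, and $K_1$ may be timelike $(f>0)$ or spacelike $(f<0)$. The Ernst potentials $\E,\Phi$ of $K_1$ satisfy~\cite{Ern}
\be
f={\rm Re}\,\E+|\Phi|^2,\qquad \nabla^2\E=2\theta\cdot\nabla\E,\qquad \nabla^2\Phi=2\theta\cdot\nabla\Phi,\qquad \theta=\frac{d\E+2\bar\Phi\,d\Phi}{2f},
\ee
where $\nabla$ is the flat operator in cylindrical coordinates. Let $d\Phi_A$ be the contraction of the self-dual Faraday tensor with $K_A$, so that $\Phi_1=\Phi$. With $\zeta=z+i\rho$ and a fixed orientation,
\be\label{dual}
fa_{,\zeta}=\rho(\bar\theta_\zeta-\theta_\zeta),\qquad \Phi_{2,\zeta}=(a-\rho/f)\Phi_{,\zeta},\qquad \Phi_{2,\bz}=(a+\rho/f)\Phi_{,\bz},
\ee
where $\bar\theta_\zeta$ is the $d\zeta$-component of $\bar\theta$. The function $h$ follows by quadrature, up to a constant factor.

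We equip $\mathbb C^3$, with basis $e_1,e_2,e_3$, with the Hermitian form of signature $(2,1)$
\be
\la X,X'\ra=X^\dagger\eta X'=\tfrac12(\bar X_1X_3'+\bar X_3X_1')+\bar X_2X_2' .
\ee
``Unitary'', ``null'' and ``orthogonal'' refer to this form. Two null vectors are orthogonal only if they are parallel. The vector $Y=(1,\Phi,\E)$ has norm $f$. We write $P=Y\la Y,\cdot\ra/f$ for the projector onto it, and $P^\perp=1-P$. Two operations, both preserving $\rho$ and $z$, map solutions to solutions.

\medskip\noindent\textbf{Kinnersley transformation:} $Y$ is replaced by $uY/(uY)_1$, with $u$ a constant unitary matrix and $h$ unchanged. We call it \emph{trivial} if $ue_3\parallel e_3$. The trivial ones are the products of types I-III, and they alter only the gauge, the duality frame and the overall scale. In particular, they adjust the constant in $h$.

\medskip\noindent\textbf{Change of Killing vector:} The basis $K_A$ is changed by an element of $SL(2,\mathbb R)$, so that $K_1$ acquires a new, non-null direction, and the Ernst potentials are recomputed. (Changes that keep the direction of $K_1$ amount to a trivial transformation and a choice of the constant in $a$.)

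\medskip
A \emph{chain of length $m$} is a sequence $u_0,T_1,u_1,\dots,T_m,u_m$ of Kinnersley transformations $u_j$ and changes of Killing vector $T_j$, all defined on some disc in the half-plane $\rho>0$. It is \emph{reduced} if $u_1,\dots,u_{m-1}$ are non-trivial. Gauge, duality and scale can be changed with any Killing vector, so a trivial interior $u_j$ allows $T_j$ and $T_{j+1}$ to be merged. Hence a shortest chain is reduced.

The Ernst equations are the integrability conditions of a linear system~\cite{NK}, which in sigma-model form reads
\be\label{lin}
\psi_{,\zeta}=(1-\mu)[P_{,\zeta},P]\psi,\qquad \psi_{,\bz}=(1-\mu^{-1})[P_{,\bz},P]\psi,\qquad \mu=\frac{w-\bz}{s}.
\ee
Here $w$ is the spectral parameter and $s=\sqrt{(w-z)^2+\rho^2}=w+O(1)$. For functions of $w$, conjugation means $p^*(w)=\overline{p(\bar w)}$, also inside $\la\,,\ra$ and $\dagger$. The \emph{degree} of a vector or matrix is the order of its pole at $w=\infty$. The system preserves $\la\,,\ra$, and its coefficients are $O(1/w)$.

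The system (\ref{lin}) is manifestly covariant under Kinnersley transformations. To exhibit its covariance under changes of Killing vector (cf.~\cite{HA}), we use the orthogonal frame
\be
E_1=Y/f,\qquad E_2=2e_3-Y/f,\qquad E_3=(0,1,-2\bar\Phi),
\ee
with norms $1/f,-1/f,1$. We set $\psi=Fv$, where $F$ has the columns
\be\label{F}
F_1=ifE_2,\qquad F_2=sE_1+(w-z+ifa)E_2,\qquad F_3=E_3 .
\ee
With $\epsilon_{12}=\epsilon^{12}=1$, the Gram matrix of these columns is
\be\label{W}
W=F^\dagger\eta F=\begin{pmatrix} g_{AB}+i(w-z)\epsilon_{AB}&0\\0&1\end{pmatrix}.
\ee
As shown in Appendix A, the system becomes
\be\label{cov}
v^A_{,\zeta}=\frac{\rho g^{AB}-\epsilon^{AB}}{2(w-\zeta)}\left(ig_{BC,\zeta}v^C+\bar\Phi_{B,\zeta}v^3\right),\qquad v^3_{,\zeta}=i\Phi_{A,\zeta}v^A,
\ee
together with the same equations for $\zeta\to\bz$, $\rho\to-\rho$. Eqs. (\ref{W}) and (\ref{cov}) are $SL(2,\mathbb R)$-covariant, with $v^AK_A$ and $v^3$ invariant. Since $E_1+E_2=2e_3$, we also have
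\be\label{R}
F=R\,\diag(1,w,1),\qquad R|_{w=\infty}=(ifE_2,\,2e_3,\,E_3),
\ee
with $R$ holomorphic and invertible at $w=\infty$.

Let $\Sigma=sP+P^\perp$. The matrix $\Sigma^{-1}F$ and its inverse are polynomial in $w$. We call $\psi$ \emph{polynomial} if $\Sigma^{-1}\psi$, or equivalently $v$, is polynomial in $w$.

An \emph{intertwiner} between two E-M solutions is a unitary matrix $\Gamma(\rho,z,w)$, meromorphic at $w=\infty$, that carries solutions of the first linear system to solutions of the second, and for which $\Sigma'^{-1}\Gamma\Sigma$ is polynomial in $w$. Its determinant is a polynomial of modulus one for real $w$, hence independent of $w$. Therefore $\deg\Gamma\ge0$, and $\Gamma^{-1}$ is an intertwiner of the same degree. The leading coefficient of $\Gamma$ is independent of $\rho$ and $z$, because the coefficients of (\ref{lin}) are $O(1/w)$.

A Kinnersley transformation has the intertwiner $u$. A change of Killing vector, $v\to\Lambda v$, has the intertwiner $T=\tilde F\Lambda F^{-1}$. Here $\Lambda^2{}_1\ne0$, and the first row of $R^{-1}|_{w=\infty}$ is proportional to $\la e_3,\cdot\ra$. Thus Eq. (\ref{R}) gives
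\be\label{T}
T=c\,w\,e_3\la e_3,\cdot\ra+O(1),\qquad c\neq0 .
\ee

\section{Generating solutions by chains of transformations}

A solution is \emph{regular} if, near a point $z_0$ of the axis, its Ernst potentials are analytic in $\rho^2$ and $z$, with $f>0$. We compare two regular solutions near the same point, by chains defined on a nearby disc off the axis. The intermediate members of a chain may be singular on the axis.

Let $y(w)$ be the analytic continuation of $Y$ along the axis. This \emph{axis vector} matters only up to a scalar factor. Let $\G$ be the group of unitary matrices $U(w)$ with polynomial entries. On the axis $\mu=1$, so (\ref{lin}) has a unitary fundamental matrix $\Omega=1+O(1/w)$ that equals $1$ there. It is holomorphic in $w$ off the segment $[\bz,\zeta]$. The following form of the Hauser-Ernst axis relation is proved in Appendix B.

\medskip\noindent\textbf{Lemma 1.} \emph{(a) The intertwiners between two regular solutions are the matrices $\Omega'U\Omega^{-1}$ with $U\in\G$ and $Uy\parallel y'$. (b) The polynomial solutions of (\ref{lin}) are the vectors $\Omega n$, with $n(w)$ polynomial and $\la y,n\ra=0$.}

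\medskip
We call $U\in\G$ \emph{admissible} if $Uy\parallel y'$ and
\be\label{adm}
\deg n+\deg (Un)\ \ge\ \deg U
\ee
for every non-zero null polynomial vector $n$ orthogonal to $y$. Often there is no such $n$, and the inequality is then vacuous.

\medskip\noindent\textbf{Theorem 1.} \emph{Two regular solutions are connected by a chain if and only if there is an admissible $U\in\G$. The least length of a chain equals the least degree of an admissible $U$.}

\medskip
We show that a reduced chain of length $m$ gives an admissible matrix of degree $m$, and that an admissible matrix of degree $d$ gives a chain of length $d$.

\medskip\noindent\textbf{From a chain to a matrix:} The intertwiner of a reduced chain is $u_mT_m\cdots T_1u_0=\Omega'U\Omega^{-1}$. By Eq. (\ref{T}), its $w^m$ coefficient is a non-zero matrix times $\prod_{j=1}^{m-1}\la e_3,u_je_3\ra$. No factor vanishes, so $\deg U=m$.

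Let $n$ be as in Eq. (\ref{adm}), and carry the null polynomial solution $\Omega n$ along the chain, working at a fixed point $(\rho,z)$. Let $\delta_j$ be its degree after $T_j$, so that $\delta_0=\deg n$ and $\delta_m=\deg(Un)$. In the spacetime on which $T_j$ acts, put $\kappa_j=\max_A\deg v^A$. The condition $v^\dagger Wv=0$ gives $\kappa_j\ge0$ and $\deg v^3\le\kappa_j$. By Eq. (\ref{R}), on either side of $T_j$ one of two cases occurs:
\begin{itemize}
\item the leading coefficient of $v^AK_A$ is parallel to $K_1$, and $\deg\psi=\kappa_j$;
\item $\deg\psi=\kappa_j+1$, and the leading coefficient of $\psi$ is parallel to $e_3$.
\end{itemize}
Hence the non-negative sequence $\delta_0,\kappa_1+\frac12,\delta_1,\dots,\kappa_m+\frac12,\delta_m$ moves in $2m$ steps of $\pm\frac12$. It has no local maximum at $\kappa_j+\frac12$, because $T_j$ changes the direction of $K_1$. It has none at an interior $\delta_j$, because $u_j$ changes the direction of $e_3$. So it first falls and then rises, and $\delta_0+\delta_m\ge m$. This is Eq. (\ref{adm}).

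\medskip\noindent\textbf{From a matrix to a chain:} Let $U$ be admissible, of degree $d$. Suppose that a chain of length $j$, with intertwiner $C$, has been constructed so that $\Omega'U\Omega^{-1}=\Gamma C$ with $\deg\Gamma=k=d-j$. This holds for $j=0$. If $k>0$, we lower $k$ by one in three steps, shrinking the disc when necessary.

\emph{(i) A Kinnersley transformation.} By unitarity, the leading coefficient of $\Gamma$ has the form $\nu'\la\nu,\cdot\ra$, with $\nu,\nu'$ constant null vectors. Suppose that $\la\nu,Y\ra\equiv0$ for the current solution. Then $\psi=\nu$ is a polynomial solution of (\ref{lin}). By Lemma 1(b), $C^{-1}\nu=\Omega n$, with $n$ a null polynomial vector orthogonal to $y$ and $\deg n\le j$. But $\Omega'Un=\Gamma\nu$ has degree at most $k-1$, which contradicts Eq. (\ref{adm}). Thus $\la\nu,Y\ra\not\equiv0$, and a Kinnersley transformation with $u\nu\parallel e_3$ is well defined. After it, we may take $\nu=e_3$.

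\emph{(ii) A change of Killing vector.} Let $G=\Gamma F$. We have $F_2=2we_3+O(1)$, $\la e_3,F_3\ra=0$ and $\la e_3,F_1\ra\ne0$. So the columns of $G$ satisfy $\deg G_1=k$, $\deg G_2\le k$ and $\deg G_3<k$. Their Gram matrix $W$ has degree $1<2k$, hence
\be
G_A=c_A\nu'w^k+O(w^{k-1}),\qquad c_1\ne0 .
\ee
The matrix $G$ carries solutions of (\ref{cov}) to solutions of the primed system (\ref{lin}). In these two systems only the equation for $v^3$ has coefficients that are not $O(1/w)$, and in $dG$ they multiply $G_3$. Therefore $dG=O(w^{k-1})$, and the $c_A$ are constants. Moreover, $GW^{-1}G^\dagger=\eta^{-1}$, and the upper block of $W^{-1}$ is $i\epsilon^{AB}/w+O(w^{-2})$. The term of order $w^{2k-1}$ gives $c_1\bar c_2=c_2\bar c_1$, so $b=c_2/c_1$ is real.

We choose $\tilde K_1=K_2-bK_1$ and $\tilde K_2=-K_1$. The remaining intertwiner $\tilde\Gamma=\Gamma T^{-1}$ satisfies
\be
\tilde\Gamma\tilde R=\left(G_2-bG_1,\ -G_1/w,\ G_3\right),
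\ee
so it has degree $k-1$.

\emph{(iii) The new Killing vector is not identically null.} Suppose it is. In the new basis $g_{11}=0$ and, say, $g_{12}=-\rho$ (for the other sign, exchange $\zeta$ and $\bz$). Eqs. (\ref{cov}) give
\be
v^2_{,\zeta}=0,\qquad (w-\bz)\,v^2_{,\bz}=\tfrac12v^2+\bar\Phi_{1,\bz}\,v^3 .
\ee
In their integrability condition, the coefficient of $v^1$ is $i|\Phi_{1,\zeta}|^2$, which must vanish. Then $(w-\bz)(v^2)^2$ is independent of $\rho$ and $z$. On the other hand, a fundamental matrix of (\ref{cov}) is an invertible polynomial matrix times $\Sigma^{-1}\Omega$, the latter taken for the initial regular solution. So there is a solution with $v^2\not\equiv0$ that is single-valued in $w$ off $[\bz,\zeta]$. Comparing two points with different $z$, we find that $(w-\bz_1)/(w-\bz_2)$ has a single-valued meromorphic square root outside two disjoint segments. This is impossible, as a loop around one segment shows.

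After $d$ repetitions, $\Gamma=u+O(1/w)$ with $u$ constant and unitary. The block $P'\Gamma P^\perp$ is bounded and equals $s$ times a polynomial, so it vanishes. Hence $P'uP^\perp=0$, that is, $uY\parallel Y'$. The Kinnersley transformation $u$ completes the chain, and Theorem 1 is proved.

\medskip
The inequality (\ref{adm}) cannot be omitted. The Majumdar-Papapetrou solution with harmonic function $H=z$ has $\E=2/H-1$ and $\Phi=1-1/H$, so
\be
y'=(0,-1,2)+w\,(1,1,-1).
\ee
This vector has norm $1$, as does $y=(1,0,1)$ for flat space. By Lemma 2 below, $Uy=y'$ for some $U\in\G$, and every $U\in\G$ with $Uy\parallel y'$ is a constant multiple of such a matrix. Put $n=U^{-1}(1,1,-1)$, which is null and orthogonal to $y$. Then $U^{-1}(0,-1,2)=y-wn$, so $\deg U>\deg n$, while $\deg(Un)=0$. No $U$ is admissible, and the two solutions are not connected.

\section{Solutions generated from the $\gamma_A$-metric}

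In canonical coordinates, the $\gamma_A$-metric is the static vacuum solution with
\be
\E=\left(\sqrt{\rho^2+z^2}+z\right)^\gamma,\qquad \Phi=0,\qquad y=\left(1,\,0,\,(2w)^\gamma\right).
\ee
It is regular on the positive $z$-axis.

\subsection{Solutions generated from a single $\gamma_A$-metric}

Let $\gamma$ be a non-integer. A polynomial vector orthogonal to $y$ then has $n_1=n_3=0$, so it is not null unless it vanishes. By Theorem 1, \emph{a regular solution is generated from the $\gamma_A$-metric if and only if}
\be\label{pq}
y'\parallel p(w)+(2w)^\gamma q(w),\qquad \la p,p\ra=\la q,q\ra=0,\quad \la p,q\ra=\tfrac12,
\ee
\emph{for polynomial vectors $p,q$.} Indeed, such pairs are exactly the first and third columns of matrices in $\G$: the polynomial vectors orthogonal to both are the multiples of a single vector of constant positive norm, which supplies the second column. Also $\deg U=\max(\deg p,\deg q)$, since a leading coefficient $\nu'\la\nu,\cdot\ra$ with $\nu$ null cannot annihilate both $e_1$ and $e_3$.

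The electric solution, Eq. (94) of~\cite{Con}, has $p,q$ constant. The magnetic one, their Eq. (104), has $p=(1,\kappa w,-|\kappa|^2w^2)$ and $q=e_3$, with $\kappa$ constant. Its degree, two, counts the changes $\partial_t\to\partial_\phi\to\partial_t$.

Now let $2\gamma$ be a non-integer. Then $1$, $(2w)^\gamma$ and $(2w)^{2\gamma}$ are linearly independent over the rational functions. The condition $Uy\parallel y$ forces $U_{21}=U_{23}=U_{13}=U_{31}=0$, so by unitarity $U$ is diagonal, and hence constant. There are two consequences. First, the shortest chain to the solution (\ref{pq}) has length exactly $\max(\deg p,\deg q)$. Second, a reduced chain from the seed to itself has length zero and is trivial. Thus \emph{no product of non-trivial transformations, taken alternately with the timelike and the spacelike Killing vector, returns to the seed}. This is the precise extent of the non-commutativity noted in~\cite{Con}.

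\subsection{Solutions generated from superposed $\gamma_A$-metrics}

Suppose that $\E$ and $\Phi$ are rational on the axis. We take $y$ to be a \emph{primitive} polynomial vector, i.e., one whose components have no common zero. We scale it so that the real polynomial
\be
\Delta(w)=\la y,y\ra
\ee
has leading coefficient $\pm1$. We call the solution \emph{asymptotically flat} if $\E\to1$ and $\Phi\to0$ as $z\to\infty$ along the axis; a NUT charge is allowed. In that case $y=(r,r\Phi,r\E)$, where $r$ is the monic least common denominator, of degree $N$. Then $\Delta=f\,rr^*$ is monic of degree $2N$.

For any real monic polynomial $\Delta=\prod_{k=1}^{2N}(w-w_k)$, let $S_\Delta$ be the static vacuum solution
\be\label{SD}
\E=\prod_{k=1}^{2N}\frac{r_k+z-w_k}{2},\qquad r_k=\sqrt{\rho^2+(z-w_k)^2},
\ee
with the branch $r_k=z-w_k$ on the axis. It is the Weyl superposition of $\gamma_A$-metrics centred at the zeros of $\Delta$, real or complex conjugate, with $\gamma$ equal to their multiplicities. It is regular where $\Delta(z)>0$, and its axis vector is $y_\Delta=(1,0,\Delta)$.

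\medskip\noindent\textbf{Theorem 2.} \emph{Two regular asymptotically flat solutions with rational axis data are connected by a chain if and only if they have the same polynomial $\Delta$. Each of them is generated by a chain from $S_\Delta$. Moreover, if $\Delta$ is monic of even degree and negative somewhere on the real line, all regular solutions with rational axis data and this $\Delta$ are connected, whatever their asymptotics.}

\medskip
The main ingredient is the following algebraic fact, proved in Appendix C.

\medskip\noindent\textbf{Lemma 2.} \emph{If $\Delta$ is real, monic and of even degree, every primitive polynomial vector of norm $\Delta$ equals $Uy_\Delta$ for some $U\in\G$.}

\medskip
Matrices in $\G$ preserve primitivity and the norm, so by Theorem 1, $\Delta$ is invariant under chains. Conversely, let $y$ and $y'$ have the same norm $\Delta$. By Lemma 2, we may choose $U\in\G$ with $Uy=y'$, and we take one of least degree. It remains to show that $U$ is admissible.

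If $\Delta<0$ on an interval, the orthogonal complement of $y$ is positive definite there. No null $n$ exists, and there is nothing to check. Otherwise, each of the two solutions is asymptotically flat or equal to $S_\Delta$. We claim that, for each $n$ as in Eq. (\ref{adm}), there is a null rational vector $\tilde n$ orthogonal to $y$ with
\be\label{tame}
\la n,\tilde n\ra=1,\qquad \deg\tilde n\le\deg n,\qquad \deg y-N\le\deg n .
\ee
In the asymptotically flat case $\deg y=N$, so the projector $P_0^\perp=1-y\la y,\cdot\ra/\Delta$ is bounded at infinity. Choose a constant vector $e$ not orthogonal to the leading coefficient of $n$, and put $X=P_0^\perp e/\la n,e\ra$. Then $\tilde n=X-\frac12\la X,X\ra n$ has degree at most $-\deg n$. For $y_\Delta$, we have $n=(\beta,\alpha,-\Delta\beta)$ with $\alpha\alpha^*=\Delta\beta\beta^*$, so $\deg n\ge2N$. Then $\tilde n=-(\beta,-\alpha,-\Delta\beta)/(2\Delta\beta\beta^*)$ has degree at most zero. This proves the claim.

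Let $n'=Un$, and let $\tilde n'$ be its partner as in Eq. (\ref{tame}). The vector $U\tilde n$ is null, orthogonal to $y'$, and has product $1$ with $n'$. Hence $U\tilde n=\tilde n'+ibn'$ for a real rational function $b$, and
\be
U=\frac{y'\la y,\cdot\ra}{\Delta}+n'\la\tilde n,\cdot\ra+\tilde n'\la n,\cdot\ra+ib\,n'\la n,\cdot\ra .
\ee
Let $b_+$ be the polynomial part of $b$. The matrix $1-ib_+n\la n,\cdot\ra$ belongs to $\G$ and fixes $y$. Multiplying $U$ by it on the right replaces $b$ by $b-b_+$. By Eq. (\ref{tame}), all four terms then have degree at most $\deg n+\deg n'$. Since $U$ had least degree, Eq. (\ref{adm}) holds, and Theorem 2 is proved.

\medskip
We now identify some of the classes. Weyl coordinates can be shifted and rescaled, so the zeros of $\Delta$ matter only up to a real affine map.

\medskip\noindent\textbf{Kerr-Newman:} With mass $M$, charge $Q$ and $j=J/M$,
\be\label{KN}
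y=(w+M-ij,\ Q,\ w-M-ij),\qquad \Delta=w^2-M^2+j^2+Q^2 .
\ee
There are three classes: sub-extreme, extreme and hyper-extreme. The first contains Cl\'ement's passage from Schwarzschild to Kerr. The second has $\Delta=w^2$, so the extreme Kerr solution is generated from the $\gamma_A$-metric with $\gamma=2$. Consistently with this, for $\gamma=2$ and $cc^*=2$, Eq. (104) of~\cite{Con} is locally the Bertotti-Robinson metric.

\medskip\noindent\textbf{Tomimatsu-Sato:} For a positive integer $\delta$, the axis data are~\cite{TS,KC}
\be
\frac{1+\E}{1-\E}=p\,\frac{(z+\sigma)^\delta+(z-\sigma)^\delta}{(z+\sigma)^\delta-(z-\sigma)^\delta}-iq,\qquad p^2+q^2=1,\quad p>0 .
\ee
These give $\Delta=(w^2-\sigma^2)^\delta$, independently of the rotation parameter $q$. Hence every Tomimatsu-Sato solution is generated by a chain from the $\gamma$-metric with $\gamma=\delta$, which is the case $q=0$.

\medskip\noindent\textbf{Several black holes:} If $\Delta$ has simple real zeros $w_1<\dots<w_{2N}$, the class contains the Israel-Khan metric, with $\E(0,z)=\prod_k(z-w_{2k})/(z-w_{2k-1})$. All non-extreme multi-Kerr-Newman solutions with these rod endpoints are generated from it, whatever their spins and charges. The aligned Majumdar-Papapetrou solutions have $\Delta=\prod_k(w-z_k)^2$, and are generated from superposed $\gamma_A$-metrics with $\gamma=2$.

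\medskip
The Maxwell field is needed here even when both ends of the chain are vacuum solutions. Consider a chain with $\Phi=0$ throughout, whose $u_j$ are Ehlers transformations, i.e., preserve the direction of $e_2$. The $T_j$ then fix $E_3=e_2$, so $U$ preserves this direction too. Let both ends be asymptotically flat, with rational data. For real $w$, the matrix $U$ maps the orthogonal vectors $(1,0,\E)$, $(1,0,-\bar\E)$, $e_2$, of norms $f,-f,1$, to multiples of the corresponding primed vectors. So $U$ stays bounded as $w\to\infty$, and is constant.

Thus \emph{a vacuum chain between such solutions achieves no more than a single Ehlers transformation}. For example, the coefficients of $w^1$ and $w^0$ in Eq. (\ref{KN}) have inner product $-ij$, whose vanishing is preserved by constant $U$. No vacuum chain therefore leads from Schwarzschild to a rotating Kerr solution.

\section{Discussion and Conclusions}

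For solutions with a regular axis, Theorem 1 answers the finite version of Geroch's question. Finite compositions of Kinnersley transformations act on the axis vector by polynomial unitary matrices. A given matrix can be realized when it satisfies the inequality (\ref{adm}), and its degree counts the changes of Killing vector. The descent used in the proof is a spacetime counterpart of the Euclidean algorithm behind Nagao's theorem~\cite{Ser}. The abstract structure of $\G$ was studied by Lubachevsky~\cite{Lub}.

Theorem 2 shows that finite compositions reach much further than the known examples suggest. Within the asymptotically flat rational class, masses, spins, charges and higher moments can all be changed, and only $\Delta$ is conserved. The solutions in this class can be written down by soliton methods. What is new is that elementary transformations of the static vacuum metrics (\ref{SD}) produce all of them.

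The results have limits. Chains are local, and nothing is asserted about the global regularity of their intermediate members. Theorem 2 does not cover polynomials $\Delta$ of odd degree or with negative leading coefficient; for those, Theorem 1 remains the criterion. We have not found a bound on the length of the chains in Theorem 2 that depends on $N$ alone. Finally, the five-dimensional problem of~\cite{GS} involves a different group and is not settled here.

\section*{Appendix A: The covariant form of the linear system}

Differentiation of the frame gives
$$dE_1=-dE_2=-\bar\theta E_1+\theta E_2+f^{-1}d\Phi\,E_3,\qquad dE_3=-d\bar\Phi\,(E_1+E_2). \eqno{(A1)}$$
The matrix $[dP,P]$ is the part of these relations that exchanges $E_1$ with the plane of $E_2,E_3$. Write $\psi=sv^2E_1+pE_2+v^3E_3$, with $p=(w-z)v^2+if(v^1+av^2)$, and put $\ell_\pm=f(v^1+av^2)\pm\rho v^2$. Then $p-(w-\zeta)v^2=i\ell_+$ and $p-(w-\bz)v^2=i\ell_-$. Using $\mu s=w-\bz$ and $\mu/s=1/(w-\zeta)$, the first of Eqs. (\ref{lin}) becomes
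$$(w-\zeta)v^2_{,\zeta}=\tfrac12v^2-i\bar\theta_\zeta\ell_++\bar\Phi_{,\zeta}v^3,\qquad p_{,\zeta}=i\theta_\zeta\ell_-+\bar\Phi_{,\zeta}v^3,\qquad v^3_{,\zeta}=if^{-1}\Phi_{,\zeta}\ell_- . \eqno{(A2)}$$
By Eq. (\ref{dual}), the third equation is $v^3_{,\zeta}=i\Phi_{A,\zeta}v^A$. In the second we insert the definition of $p$, the first equation, $df=f(\theta+\bar\theta)$ and Eq. (\ref{dual}). It reduces to
$$v^A_{,\zeta}=k_+^A\,v^2_{,\zeta},\qquad k_\pm=(-a\mp\rho/f,\ 1). \eqno{(A3)}$$
Finally, with $\rho_{,\zeta}=-i/2$ and Eq. (\ref{dual}), one finds
$$\rho g^{AB}-\epsilon^{AB}=\frac f\rho k_+^Ak_-^B,\quad k_-^Bg_{BC,\zeta}v^C=-\frac\rho f\left(2\bar\theta_\zeta\ell_++iv^2\right),\quad k_-^B\bar\Phi_{B,\zeta}=\frac{2\rho}f\bar\Phi_{,\zeta}. \eqno{(A4)}$$
Eqs. (A2)-(A4) give Eq. (\ref{cov}). The whole calculation is symmetric under $\zeta\leftrightarrow\bz$, $\rho\to-\rho$.

\section*{Appendix B: The linear system near the axis}

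Here we prove Lemma 1. Choose a disc $D$ around $z_0$ so small that $P$ is holomorphic on $D\times D$, with $\zeta$ and $\bz$ treated as independent variables. Put $P_0(w)=P(w,w)$, the projector onto $y(w)$. For $w\in D$, use the variables $\xi=\sqrt{w-\zeta}$ and $\tilde\xi=\sqrt{w-\bz}$, which range over a star-shaped domain. Then $s=\xi\tilde\xi$, and Eqs. (\ref{lin}) become
$$\psi_{,\xi}=2(\tilde\xi-\xi)[P_{,\zeta},P]\psi,\qquad \psi_{,\tilde\xi}=2(\xi-\tilde\xi)[P_{,\bz},P]\psi . \eqno{(B1)}$$
The coefficients are holomorphic, so there is a holomorphic fundamental matrix equal to $1$ at $\xi=\tilde\xi=0$. It equals $1$ for $\xi=\tilde\xi$, and therefore continues $\Omega$.

Multiplication by $1-2P$ converts the system with parameter $\mu$ into the one with $-\mu$. By uniqueness, reversing the sign of either $\xi$ or $\tilde\xi$ replaces $\Omega$ by $(1-2P)\Omega(1-2P_0)$. Hence $P\Omega P_0$ and $P^\perp\Omega P_0^\perp$ are even in each variable. The other two blocks are odd in each, and so are divisible by $s$. It follows that
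$$Z=\Sigma^{-1}\Omega\,(sP_0+P_0^\perp) \eqno{(B2)}$$
is holomorphic in $(\zeta,\bz,w)\in D^3$. It is invertible, since $\det Z=\det\Omega$.

Let $U\in\G$ and $Uy\parallel y'$, so that $UP_0=P_0'U$. The matrix $\Sigma'^{-1}\Omega'U\Omega^{-1}\Sigma$ is holomorphic in $w$ off $[\bz,\zeta]$, and equals $Z'UZ^{-1}$ in $D$. It is thus entire, with at most a pole at infinity, and so is a polynomial.

Conversely, any intertwiner has the form $\Omega'U\Omega^{-1}$, with $U(w)$ unitary and meromorphic at infinity. The coefficients of the negative powers of $w$ in $\Sigma'^{-1}\Omega'U\Omega^{-1}\Sigma$ are analytic in $(\rho,z)$. They vanish on a disc, hence also on the axis, where $\Omega=\Omega'=1$ and $s=w-z$. Thus, for each $z$,
$$\left(\frac{P_0'(z)}{w-z}+P_0'^\perp(z)\right)U(w)\left((w-z)P_0(z)+P_0^\perp(z)\right) \eqno{(B3)}$$
is a polynomial in $w$. So $U$ is rational, with no finite pole except possibly at $w=z$. Varying $z$ shows that $U$ is polynomial. The residue of (B3) gives $P_0'UP_0^\perp=0$, and by unitarity $Uy\parallel y'$. This proves (a).

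For (b), if $n$ is polynomial and $P_0n=0$, then $\Sigma^{-1}\Omega n=Zn$ in $D$, so this vector is entire and polynomial. Conversely, if $\Sigma^{-1}\Omega n$ is polynomial, restriction to the axis shows as above that $n$ is polynomial and $P_0n=0$.

\section*{Appendix C: Polynomial vectors of given norm}

Here we prove Lemma 2, which is a statement of strong-approximation type. We construct a rational unitary matrix and then remove its poles. Pole removal by elementary unitary factors is familiar for definite forms (see, e.g.,~\cite{HS}). The additional difficulty here is that the factors must fix $y_\Delta$.

\medskip\noindent\textbf{A Pell equation:} \emph{Let $w_0$ be non-real, with $\Delta(w_0)\ne0$. There are polynomials $\alpha,\beta$ with}
$$\alpha\alpha^*-\Delta\beta\beta^*=1 \eqno{(C1)}$$
\emph{for which $\alpha(w_0)/\beta(w_0)$ takes any prescribed value in $\mathbb C\cup\{\infty\}$.}

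The pair $(1,0)$ gives $\infty$, and the phase of $\alpha$ is free, so it suffices to attain every finite modulus. The set $I=\{w\in\mathbb R:\Delta(w)\le0\}$ is compact, because $\Delta$ is monic of even degree. For small $\varepsilon>0$, the real polynomial $\pi=1-\varepsilon(w-w_0)(w-\bar w_0)$ satisfies $|\pi|<1$ on $I$, and equals $1$ at $w_0$ and $\bar w_0$. Choose $\beta_0$ of degree at most one, with $\beta_0(\bar w_0)=1$ and $\beta_0(w_0)=-1/\Delta(w_0)$. Put $\beta=\beta_0\pi^k$, with $k$ so large that $|\Delta||\beta|^2<1$ on $I$.

For $0<t\le1$, the polynomial $p_t=1+t^2\Delta\beta\beta^*$ is positive on the real line, and $p_1(w_0)=0$. Write $p_t=\alpha_t\alpha_t^*$, where $\alpha_t$ has the zeros of $p_t$ that lie in the half-plane containing $w_0$. The pair $(\alpha_t,t\beta)$ solves (C1). The modulus $|\alpha_t(w_0)|$ is continuous in $t$ and vanishes at $t=1$. As $t\to0$, all the zeros tend to infinity and $|\alpha_t(0)|\to1$, so $|\alpha_t(w_0)|\to1$. Hence $|\alpha_t(w_0)/t\beta(w_0)|$ takes every value in $[0,\infty)$.

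\medskip\noindent\textbf{A rational matrix:} Let $y$ be primitive, of norm $\Delta$. The null lines in $\mathbb C^3$ form a three-sphere. Those orthogonal to a given non-zero vector form a circle, a point or the empty set. So those orthogonal to $y(w)$, for some $w$ that is real or a zero of $\Delta$, form a semialgebraic set of dimension at most two. After a constant unitary transformation we may assume that $e_3$ avoids this set. Then $y_1$ has no real zeros and no zeros in common with $\Delta$. Put
$$U=\begin{pmatrix}1&0&0\\ \varphi&1&0\\ \chi&-2\varphi^*&1\end{pmatrix}\diag\left(y_1,\,1,\,1/y_1^*\right),\qquad \varphi=\frac{y_2}{y_1},\quad \chi=\frac{y_3}{y_1}-\frac{\Delta}{y_1y_1^*}. \eqno{(C2)}$$
Since $\chi+\chi^*=-2\varphi\varphi^*$, this matrix is unitary. It satisfies $Uy_\Delta=y$, and its poles are non-real and distinct from the zeros of $\Delta$.

\medskip\noindent\textbf{Removal of the poles:} Let $U$ be any rational unitary matrix with these properties. Let $w_0$ be non-real with $\Delta(w_0)\ne0$, and let $\cal O$ be the ring of rational functions regular at $w_0$. Then ${\cal O}^3={\cal O}y_\Delta\oplus L={\cal O}y\oplus L'$, where $L$ and $L'$ are the orthogonal complements. By the elementary divisor theorem, they have bases with
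$$UX_i=(w-w_0)^{k_i}X_i',\qquad i=1,2. \eqno{(C3)}$$
By unitarity, the exponents at $\bar w_0$ are $-k_1,-k_2$. The sum of $|k_1|+|k_2|$ over all such points is finite, and $U$ is polynomial if it vanishes. If it does not, choose $w_0$ with $k_1<0$.

For a solution of (C1), the polynomial vector $m=(\beta^*,\alpha^*,-\Delta\beta^*)$ has norm $1$ and is orthogonal to $y_\Delta$. For $X=(x_1,x_2,-\Delta x_1)\in L$, we have $\la m,X\ra=\alpha x_2-\Delta\beta x_1$. We may therefore choose $\alpha,\beta$ so that $\la m,X_2\ra$ vanishes at $w_0$. Set
$$B=1+\left(\frac{w-w_0}{w-\bar w_0}-1\right)m\la m,\cdot\ra . \eqno{(C4)}$$
This matrix is unitary, fixes $y_\Delta$, and is regular and invertible away from $w_0$ and $\bar w_0$. The module $BL$ consists of the $X\in L$ for which $\la m,X\ra$ vanishes at $w_0$, so it has the basis $(w-w_0)X_1,\,X_2$.

Hence $UB$ has exponents $k_1+1,\,k_2$ at $w_0$, their negatives at $\bar w_0$, and unchanged exponents elsewhere. The sum has decreased by two. After finitely many repetitions we reach $U\in\G$ with $Uy_\Delta=y$, which proves Lemma 2.

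\end{document}
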